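\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Higgs Pair Production: Top-Quark Loop Effects at Any Jet Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current simulations of Higgs pair production in gluon fusion contain the exact top-quark loop for at most two emitted partons. We remove this restriction for radiation that is soft, collinear to a beam, or far from the pair in rapidity. We derive the off-shell vertex $g^*g^*\to hh$ and use it to build a matrix element for $hh+n$ partons out of tree-level amplitudes. For every $n$ it reproduces the one-loop amplitude at leading power in these limits, also for transverse momenta above $m_t$, and it is exact for $m_t\to\infty$. We prove a uniform bound on its coefficients. Together with standard high-energy factorization, this gives the leading $\ln\hat s$ terms of the jet rates and of the $M_{hh}$ and $p_T^{hh}$ spectra with exact top mass, at N$^3$LO and to all orders. At large $p_T^{hh}$ the double logarithm of the amplitude is found to be proportional to the trilinear coupling. All results are analytic.
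\end{abstract}

\maketitle

\section{Introduction}

More than a decade after the Higgs boson was found~\cite{disc}, the shape of its potential,
\begin{equation}
{\cal V}=\frac12m_H^2h^2+\kappa\,\frac{m_H^2}{2v}\,h^3+\dots,
\end{equation}
is still poorly constrained. Here $\kappa=\lambda/\lambda_{\rm SM}$ equals one in the Standard Model (SM). The most direct probe of $\kappa$ at the LHC is pair production by gluon fusion through top-quark triangles and boxes. For a very heavy top these loops reduce to the Higgs effective field theory (HEFT),
\begin{equation}\label{heft}
{\cal L}_{\rm eff}=\frac{\alpha_s}{12\pi}\,G^c_{\mu\nu}G^{c\,\mu\nu}\ln\Big(1+\frac hv\Big).
\end{equation}

With exact top mass, the cross section is known at leading order (LO)~\cite{GvdB} and next-to-leading order (NLO)~\cite{NLO}. The NNLO~\cite{FT} and N$^3$LO~\cite{N3LO} predictions rely on Eq.~(\ref{heft}) for the amplitudes that are missing. One-loop amplitudes are known analytically for one emitted parton~\cite{CDE} and are evaluated numerically for two~\cite{Dolan,FT}.

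Experimental analyses also need exclusive predictions. Li, Yan and Zhao~\cite{LYZ} matched the exact $hh+0,1$ parton matrix elements to a shower by reweighting HEFT events, a method introduced for one Higgs boson in Ref.~\cite{ALM}; see also Ref.~\cite{MP}. They found that both the HEFT and the showered Born process give too hard a $p_T^{hh}$ tail. Matching has since reached NLO~\cite{NLOPS} and NNLO~\cite{Geneva,MiNNLO}. In the NNLO generators the real-virtual and double-virtual terms are approximated, and a third emission comes from the shower, which does not resolve the loop.

For a single Higgs boson, the loop can be kept at any multiplicity when the jets are well separated in rapidity~\cite{DKOSZ,HEJ}. The same limit fixes the leading high-energy logarithms of the cross section~\cite{Marzani} and of the $p_T$ spectrum~\cite{Caola}. We follow the strategy of these papers. Its input for a Higgs pair is a box with two off-shell gluons, which to our knowledge has not been given. (The limit meant here is $\hat s\gg M_{hh}^2$. The limit $M_{hh}\gg m_t$ of Ref.~\cite{JJSU} is a different one.)

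In this work we obtain that vertex, Eq.~(\ref{V}), and bound it, Eq.~(\ref{bound}). We then construct a matrix element, Eq.~(\ref{master}), that has the exact loop dependence in the soft, collinear and high-energy limits at every multiplicity. The factorization of QCD amplitudes in these limits is taken from the literature and is stated where it is used.

Section~\ref{method} contains the construction and the proofs. Section~\ref{results} compares it with known amplitudes and gives the jet rates, the $M_{hh}$ and $p_T^{hh}$ spectra, and the dependence on $\kappa$. We conclude in Sec.~\ref{concl}.

\section{Method}\label{method}

We write $m=m_t$. The incoming partons have momenta $p_a,p_b$, with $\hat s=2p_a\cdot p_b$, and the Higgs bosons have momenta $p_3,p_4$. Let
\begin{equation}
P=p_3+p_4,\qquad s=P^2=M_{hh}^2,\qquad \rho=\frac{3\kappa m_H^2}{s-m_H^2}.
\end{equation}
For two gluons with incoming momenta $q_1+q_2=P$ we set $t=(q_1-p_3)^2$, $u=(q_1-p_4)^2$ and $\Lambda^2=2q_1\cdot q_2$.

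\paragraph*{The off-shell vertex.}
Denote the amplitude for $g^*g^*\to hh$ by $i\delta^{c_1c_2}V(\eps_1,\eps_2)$, with $V=V_{\mu\nu}\eps_1^\mu\eps_2^\nu$. With $f_i^{\mu\nu}=q_i^\mu\eps_i^\nu-\eps_i^\mu q_i^\nu$, define
\begin{equation}
\cH=\tfrac12f_{1\mu\nu}f_2^{\mu\nu},\quad
\omega_0=4m^2+p_3\cdot p_4,\quad
\omega_i=p_3f_i\,p_4,\quad
\chi_\pm=p_3(f_1f_2\pm f_2f_1)\,p_4,
\end{equation}
where adjacent indices are contracted. Let $\int_\ell=\int d^d\ell/(i\pi^{d/2})$, $\ell_j=\ell+r_j$ and $D_j=\ell_j^2-m^2+i0$. We need two routings, with the gluons adjacent (A) or opposite (X):
\begin{align}
{\rm A}:&\quad (r_0,\dots,r_3)=(0,q_1,P,p_4),& a_2&=(\ell_1+\ell_2)\cdot\eps_2,\nonumber\\
{\rm X}:&\quad (r_0,\dots,r_3)=(0,q_1,q_1-p_3,p_4),& a_2&=(\ell_2+\ell_3)\cdot\eps_2 .
\end{align}
In both, $a_1=(\ell_0+\ell_1)\cdot\eps_1$. For arbitrary $q_1,q_2$ the vertex is
\begin{equation}\label{V}
V=\frac{\alpha_sm^2}{4\pi v^2}\,\big[B-2(1+\rho)T\big],
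\end{equation}
with
\begin{align}
T&=2\int_\ell\Big[\frac{a_1a_2-\cH}{D_0D_1D_2}-\frac{\eps_1\cdot\eps_2}{D_0D_2}\Big],\qquad
B=\int_\ell\frac{4\omega_0\,\eps_1\cdot\eps_2}{D_0D_2D_3}-2\big(B_{\rm A}+B_{\rm A}'+B_{\rm X}\big),\nonumber\\
B_{\rm A}&=\int_\ell\frac{\omega_0(a_1a_2-\cH)+a_2\omega_1+a_1\omega_2-\chi_-}{D_0D_1D_2D_3},\qquad
B_{\rm X}=\int_\ell\frac{\omega_0(a_1a_2-\cH)+a_2\omega_1-a_1\omega_2-\chi_+}{D_0D_1D_2D_3}.\label{TB}
\end{align}
Routing A is used everywhere except in $B_{\rm X}$, and $B'_{\rm A}$ is $B_{\rm A}$ with $(q_1,\eps_1)\leftrightarrow(q_2,\eps_2)$.

To derive this we use the second-order form of the quark determinant~\cite{second}. With $\Pi=iD$ and $M=m(1+h/v)$,
\begin{equation}
i\Gamma={\rm Tr}\ln(\slashed\Pi-M)=\tfrac12{\rm Tr}\ln\big(\slashed\Pi^2-M^2+i\slashed\partial M\big).
\end{equation}
Apart from couplings, a gluon contributes $a_i+\Sigma_i$ with $\Sigma_i=\frac12[\slashed q_i,\slashed\eps_i]$, and an outgoing Higgs boson contributes $-(\slashed p_j+2m)$. The two-gluon and two-Higgs contact terms are $2\eps_1\cdot\eps_2$ and $-2$. The commutator in the field strength has zero color trace. A cyclic ordering of $r$ vertices has sign $(-1)^{r+1}$, and reversed orderings are equal. With $\langle\cdot\rangle=\frac14{\rm tr}$, the traces are
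\begin{gather}
\langle\Sigma_2\Sigma_1\rangle=-\cH,\qquad
\langle\slashed p_4\slashed p_3\Sigma_i\rangle=-\langle\slashed p_4\Sigma_i\slashed p_3\rangle=\omega_i,\nonumber\\
\langle\slashed p_4\slashed p_3\Sigma_2\Sigma_1\rangle=-p_3\cdot p_4\,\cH-\chi_-,\qquad
\langle\slashed p_4\Sigma_2\slashed p_3\Sigma_1\rangle=-p_3\cdot p_4\,\cH-\chi_+ .
\end{gather}
Graphs with two separate Higgs vertices give $B$. The two-Higgs contact term gives $-2T$, and the $s$-channel Higgs boson gives $-2\rho T$. The color trace, the Dirac trace and the measure supply $\frac{g^2}{2}\cdot\frac42\cdot\frac1{16\pi^2}=\frac{\alpha_s}{4\pi}$. This proves Eq.~(\ref{V}). Gauge invariance of $\Gamma$ gives $V(q_1,\eps_2)=V(\eps_1,q_2)=0$.

The boxes have rank two. Let $\Delta=m^2-\sum_{i<j}\alpha_i\alpha_j(r_i-r_j)^2-i0$, let $\int d\alpha$ run over the unit simplex, and let a bar mean $\ell\to-\sum_j\alpha_jr_j$. A box in Eq.~(\ref{TB}) with numerator ${\cal N}$ then equals
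\begin{equation}\label{par}
\int d\alpha\,\frac{\overline{\cal N}-2\omega_0\,\eps_1\cdot\eps_2\,\Delta}{\Delta^2}.
\end{equation}
In $T$ the ultraviolet poles cancel. The remaining logarithms are removed by applying the divergence theorem to $\partial_{\alpha_0}(\alpha_0\ln\Delta)$ and $\partial_{\alpha_2}(\alpha_2\ln\Delta)$ on the triangle $\alpha_3=0$. This yields
\begin{equation}\label{Tpar}
T=2\int d\alpha\,\frac{\cH-\bar a_1\bar a_2-\eps_1\cdot\eps_2\,(\tau_1+\tau_2+2\alpha_0\alpha_2\Lambda^2)}{\Delta},
\end{equation}
where $\tau_1=\alpha_0(1-2\alpha_0)q_1^2$ and $\tau_2=\alpha_2(1-2\alpha_2)q_2^2$. The two boundary terms are equal, so also $\int d\alpha\,\tau_1/\Delta=\int d\alpha\,\tau_2/\Delta$.

\paragraph*{Kinematics of an event.}
Write $P=Q_1+Q_2+P_\perp$ with $Q_1\propto p_a$ and $Q_2\propto p_b$, so that $2Q_1\cdot Q_2=M_T^2=s+\bm P_\perp^2$. Cluster 1 consists of parton $a$ and all outgoing partons with rapidity above $y_{hh}$. Cluster 2 consists of the others. Let $k_i$ be minus the outgoing transverse momentum of cluster $i$, and set
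\begin{equation}\label{kin}
q_i=Q_i+k_i,\qquad q_i^2=-\bm k_i^2,\qquad
\Lambda^2=s+\bm k_1^2+\bm k_2^2=M_T^2-2\bm k_1\cdot\bm k_2 .
\end{equation}
Then $q_1+q_2=P$ holds exactly in every event. In the frame $y_{hh}=0$, all components of $q_i$ and $p_j$ are $\cO(\Lambda)$.

\paragraph*{A bound on the vertex.}
Assume $m_H^2<2m^2$, as holds for the top quark, and fix $s\ne4m^2$. We show that in this frame
\begin{equation}\label{bound}
V_{\mu\nu}=\cO(L^2),\qquad L=\ln(1+\Lambda^2/m^2),
\end{equation}
uniformly in $\bm k_1$, $\bm k_2$ and the directions of the Higgs bosons. The constants implied by $\cO$ and $\gtrsim$ depend only on $s$, the masses and the couplings.

First, write $p_j=z_jQ_1+z_j'Q_2+p_{j\perp}$. The fractions $z_j,z'_j$ are at least $(1-\beta)/2$, where $\beta^2=1-4m_H^2/s$, and $|\bm p_{j\perp}|\le M_T$. Hence
\begin{equation}
-t=z_4z_3'M_T^2+(\bm k_1-\bm p_{3\perp})^2\gtrsim M_T^2+\bm k_1^2\gtrsim\Lambda^2,
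\end{equation}
and likewise $-u\gtrsim\Lambda^2$.

Second, consider the denominators. In homogeneous form $\Delta_{\rm A}=\Delta_0+Y$, with
\begin{equation}
\Delta_0=m^2\Big(\sum_j\alpha_j\Big)^2-\alpha_0\alpha_2s-\alpha_3(\alpha_0+\alpha_2)m_H^2,\qquad
Y=\alpha_1(\alpha_0\bm k_1^2+\alpha_2\bm k_2^2-\alpha_3u)\ge0 .
\end{equation}
Above the $t\bar t$ threshold $\Delta_{\rm A}$ has zeros, so we deform the projective integration contour, in the manner of Ref.~\cite{NS}, by $\alpha_j\to\alpha_je^{-i\eta\theta_j}$. We take $\theta_j=\partial\Delta_0/\partial\alpha_j$ for $j\ne1$, and for $\theta_1$ a constant strictly larger than all the other $|\theta_j|$. For small $\eta>0$ this gives $-{\rm Im}\,Y\gtrsim\eta Y$ and
\begin{equation}
-{\rm Im}\,\Delta_0=\eta\Big[2m^2\theta_1\alpha_1+\sum_{j\ne1}\alpha_j\theta_j^2\Big]+\cO(\eta^2).
\end{equation}
Since $\theta_3\ge2m^2-m_H^2>0$, the bracket can vanish only for $\alpha_1=\alpha_3=0$ and $\alpha_0s=\alpha_2s=2m^2$. This requires $s=4m^2$. So for a fixed small $\eta$ we have $|\Delta_{\rm A}|\gtrsim1+Y$, on a contour that does not depend on the $\bm k_i$. The triangles are faces of the same simplex. No deformation is needed for
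\begin{equation}\label{DX}
\Delta_{\rm X}=m^2-(\alpha_1\alpha_2+\alpha_0\alpha_3)m_H^2+\alpha_0\alpha_1\bm k_1^2+\alpha_2\alpha_3\bm k_2^2-\alpha_0\alpha_2t-\alpha_1\alpha_3u\ \ge\ m^2-\tfrac14m_H^2 .
\end{equation}
Thus $V_{\mu\nu}$ is a smooth function of the $\bm k_i$, with derivatives bounded by powers of $\Lambda$. It remains to treat large $\Lambda$.

For large $\Lambda$ one of the $\bm k_i^2$ is at least $\Lambda^2/3$. Up to a relabeling of the $\alpha_j$ we may take it to be $\bm k_1^2$. Then
\begin{equation}
|\Delta_{\rm A}|\gtrsim1+\Lambda^2\alpha_1(\alpha_0+\alpha_3),\qquad
\Delta_{\rm X}\gtrsim1+\Lambda^2(\alpha_0\alpha_1+\alpha_0\alpha_2+\alpha_1\alpha_3).
\end{equation}
For A, the measure in $\sigma=\alpha_0+\alpha_3$ is $\sigma\,d\sigma\,d\alpha_1$, and integration gives
\begin{equation}\label{est}
\int\frac{d\alpha}{|\Delta_{\rm A}|^2}=\cO\Big(\frac1{\Lambda^2}\Big),\qquad
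\int\frac{d\alpha}{|\Delta_{\rm A}|}=\cO\Big(\frac L{\Lambda^2}\Big),\qquad
\int\frac{d\alpha\;\alpha_1}{|\Delta_{\rm A}|^2}=\cO\Big(\frac{L^2}{\Lambda^4}\Big).
\end{equation}
On the triangle $\alpha_3=0$ one has $\int d\alpha/|\Delta_{\rm A}|=\cO(L^2/\Lambda^2)$. For X we split the simplex into the sectors $\alpha_j\ge\frac14$. In them the coefficient of $\Lambda^2$ is bounded below, up to a constant, by $\alpha_1+\alpha_2$, $\alpha_0+\alpha_3$, $\alpha_0+\alpha_1\alpha_3$ and $\alpha_1+\alpha_0\alpha_2$ respectively. Each sector gives $\int d\alpha/\Delta_{\rm X}^2=\cO(L^2/\Lambda^4)$, and the Schwarz inequality gives $\int d\alpha/\Delta_{\rm X}=\cO(L/\Lambda^2)$.

Third, we count powers in the ordinary first-order Feynman graphs for the same vertex. After the loop integration, and the cancellation of the ultraviolet poles, each graph is an integral of $R_4/\Delta^2+R_2/\Delta+R_0\ln\Delta$ plus a constant. Here $R_k$ has degree at most $k$ in the momenta, and $R_4$ is absent for the triangle. By the estimates above, all terms are $\cO(L^2)$ except possibly the one with
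\begin{equation}
R_4={\rm tr}\big[(\slashed{\bar\ell}_0+m)(\slashed{\bar\ell}_3+m)(\slashed{\bar\ell}_2+m)\,\slashed\eps_2(\slashed{\bar\ell}_1+m)\slashed\eps_1\big]
\end{equation}
in routing A. Up to terms $\alpha_1q_1$, the vectors $\bar\ell_0,\bar\ell_2,\bar\ell_3$ are combinations of $p_3$ and $p_4$ with bounded coefficients. The scalar products of $p_3$ and $p_4$ are fixed. The first three factors therefore reduce to a bounded combination of $1$, $\slashed p_3$, $\slashed p_4$ and $\slashed p_3\slashed p_4$. The even terms pair with $m$ and the odd terms with $\slashed{\bar\ell}_1$, so at most two momenta remain. Hence $R_4=\cO(\Lambda^2)+\alpha_1\cO(\Lambda^4)$, and Eq.~(\ref{est}) completes the proof of Eq.~(\ref{bound}).

\paragraph*{The matrix element for $hh+n$ partons.}
Split off the HEFT tensor by
\begin{equation}
V_0=\frac{2V^\mu{}_\mu}{3\Lambda^2},\qquad V'=V-V_0\cH .
\end{equation}
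For a transverse vector $e$ define
\begin{equation}
E_1(e)=\frac{M_T^2\,e-2(q_2\cdot e)\,Q_1}{\Lambda^2},\qquad
E_2(e)=\frac{M_T^2\,e-2(q_1\cdot e)\,Q_2}{\Lambda^2}.
\end{equation}
With unit transverse vectors $n_I$, $I=x,y$, we introduce four coefficients and four local operators,
\begin{equation}
C_{IJ}=\frac{V'\big(E_1(n_I),E_2(n_J)\big)}{M_T^2},\qquad
O^{IJ}=-\frac4{M_T^2}\,Q_{2\mu}G^{c\,\mu I}\,Q_{1\nu}G^{c\,\nu J}.
\end{equation}
Let $\langle O\rangle_n$ be the tree-level amplitude with $n$ outgoing partons and one insertion of $O$ carrying away momentum $P$. Our matrix element is
\begin{equation}\label{master}
\widetilde\cM_n=V_0\,\big\langle-\tfrac14G^c_{\mu\nu}G^{c\,\mu\nu}\big\rangle_n+\sum_{I,J}C_{IJ}\,\langle O^{IJ}\rangle_n ,
\end{equation}
with the coefficients evaluated on Eq.~(\ref{kin}). It is gauge invariant, it is defined on the whole phase space, and it needs only the four-point loop (\ref{V}) for any $n$.

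We call a cluster \emph{forward} in either of two limits:
\begin{itemize}
\item[(H)] Its rapidity distance from the pair goes to infinity at fixed transverse momenta. No ordering inside the cluster is required, and the transverse momenta may exceed $m$.
\item[(C)] Its partons become collinear to the beam at fixed energy fractions, so that $k_i\to0$. An incoming gluon that does not radiate is included.
\end{itemize}
Let $\cM_n$ be the exact one-loop amplitude. For every $n$ and all flavors, colors and helicities, the following hold.
\begin{itemize}
\item[(a)] If both clusters are forward, $\widetilde\cM_n$ equals $\cM_n$ at leading power. This remains true when soft gluons are added at any rapidity, or when outgoing partons split collinearly.
\item[(b)] $\widetilde\cM_0=\cM_0$. For $m\to\infty$, $\widetilde\cM_n$ and $\cM_n$ have the same limit in all kinematics.
\item[(c)] Under the assumptions of Eq.~(\ref{bound}), $V_0$ and $C_{IJ}$ are $\cO(L^2/\Lambda^2)$, with constants independent of $n$.
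\end{itemize}

The input for (a) is high-energy factorization~\cite{Lipatov,CCH} in case (H) and collinear factorization~\cite{CG} in case (C). For a Higgs boson coupled through a massive loop, see Refs.~\cite{DKOSZ,HEJ}. We use them in the following form. Let a fixed, colorless, gauge-invariant source have the two-gluon vertex $U$. If both clusters are forward, its amplitude at lowest order in $\alpha_s$ is
\begin{equation}\label{fact}
\sum_cU(e_1^c,e_2^c)+\text{power-suppressed terms}.
\end{equation}
The transverse vector $e_i^c$ depends on cluster $i$ but not on the source. In case (H) it is $k_i$ times an impact factor and a Reggeon propagator. In case (C) it is built from a splitting amplitude, and $k_i=0$ in $U$. It vanishes if the cluster has net quark flavor.

For $\cM_n$ we have $U=V$. The coefficients in Eq.~(\ref{master}) stay fixed in limit (H) and are continuous in limit (C), so Eq.~(\ref{fact}) applies to $\widetilde\cM_n$ too. In both limits $f_i^{\mu\nu}=Q_i^\mu e_i^\nu-e_i^\mu Q_i^\nu$. The vertices of $-\frac14G^2$ and $O^{IJ}$ are then $\cH(e_1,e_2)$ and $M_T^2e_1^Ie_2^J$, so
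\begin{equation}
U=V_0\,\cH(e_1,e_2)+V'\big(E_1(e_1),E_2(e_2)\big).
\end{equation}
Next,
\begin{equation}
E_1(k_1)=k_1-\frac{2k_1\cdot k_2}{\Lambda^2}\,q_1,\qquad
E_1(e)\big|_{k_1=0}=e-\frac{2q_2\cdot e}{\Lambda^2}\,q_1,
\end{equation}
and similarly for $E_2$. In both limits $E_i(e_i)-e_i$ is proportional to $q_i$, so the Ward identity gives $U=V(e_1,e_2)$. Soft gluons and final-state splittings multiply both amplitudes by the same tree-level factors~\cite{CG} and leave the $k_i$ unchanged at leading power. This proves (a).

For $n=0$ we have $k_i=0$, and the same calculation gives $\widetilde\cM_0=V$. For $m\to\infty$, Eq.~(\ref{heft}) gives $V\to-\alpha_s(\rho-1)\cH/(3\pi v^2)$. Since $\cH^\mu{}_\mu=3\Lambda^2/2$, we get $V'\to0$, and Eq.~(\ref{master}) becomes the HEFT amplitude. This proves (b). Finally, $V_0=\cO(L^2/\Lambda^2)$ and $V'_{\mu\nu}=\cO(L^2)$ by Eq.~(\ref{bound}), while $E_i(n_I)=\cO(M_T/\Lambda)$. This proves (c).

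The $\widetilde\cM_n$ factorize onto each other in the soft and collinear limits, as required for CKKW or MLM matching~\cite{match}. Events can be drawn from the tree-level density
\begin{equation}
W_n=\big|\langle\tfrac14G^2\rangle_n\big|^2+\sum_{I,J}\big|\langle O^{IJ}\rangle_n\big|^2 .
\end{equation}
By (c) and the Schwarz inequality, their weights obey $|\widetilde\cM_n|^2/W_n=\cO(L^4/\Lambda^4)$ at fixed $M_{hh}$, uniformly in $n$. In contrast, the loop-to-HEFT ratio used in Ref.~\cite{LYZ} divides by $(\rho-1)^2$. This factor vanishes at threshold in the SM and inside the physical region for $\kappa>1$.

\section{SM Higgs pair production}\label{results}

We first compare Eq.~(\ref{V}) with the known on-shell amplitudes. Take $q_i^2=0$ and $\eps_i\cdot q_j=0$. For equal helicities,
\begin{equation}
\omega_i=-\tfrac s2\,p_3\cdot\eps_i,\qquad \chi_-=\tfrac12(t-u)\cH,\qquad \chi_+=-p_3\cdot p_4\,\cH .
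\end{equation}
On canceling the loop momenta in the numerators against the $D_j$, the bubbles drop out and
\begin{align}
V=-\frac{\alpha_sm^2\cH}{\pi v^2s}\Big\{&(1+\rho)\big[2+(4m^2-s)C_s\big]+sC_s+m^2(8m^2-s-2m_H^2)(D_{st}+D_{su}+D_{tu})\nonumber\\
&+\frac{4m^2-m_H^2}{s}\big[(tu-m_H^4)D_{tu}-2(t-m_H^2)C_t-2(u-m_H^2)C_u\big]\Big\}.
\end{align}
Here $C$ and $D$ are the scalar triangles and boxes in the indicated channels. This is the result of Ref.~\cite{GvdB}, in the form quoted in Ref.~\cite{CDE}. For opposite helicities, $\eps_1=\eps_2=\eps$, expanding Eq.~(\ref{par}) gives the known leading term $B=11s(p_3\cdot\eps)^2/(45m^4)+\cO(m^{-6})$.

One channel with two emitted partons follows with no approximation. In $qq'\to qq'hh$ each quark line sends one gluon to the loop. Up to a phase, the amplitude is
\begin{equation}\label{qq}
g^2\,t^c\otimes t^c\;\frac{V(j_1,j_2)}{q_1^2\,q_2^2},
\end{equation}
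where $j_i$ are the quark currents and $q_i$ the actual momentum transfers. The other four-quark channels follow by crossing and antisymmetrization.

\paragraph*{Jet rates.}
In limit (H) the loop enters through the single function
\begin{equation}\label{F}
F(\bm k_1,\bm k_2)=\frac{V(k_1,k_2)}{M_T^2|\bm k_1||\bm k_2|}=\frac{V(Q_1,Q_2)}{M_T^2|\bm k_1||\bm k_2|}.
\end{equation}
By Eq.~(\ref{bound}), the first form is $\cO(L^2/M_T^2)$ and the second is $\cO(L^2/(|\bm k_1||\bm k_2|))$. Since $\Lambda^2\le M_T^2+2|\bm k_1||\bm k_2|$, we obtain
\begin{equation}\label{Fb}
F=\cO(L^2/\Lambda^2),\qquad\text{whereas}\qquad F_{\rm HEFT}=\frac{\alpha_s(\rho-1)}{6\pi v^2}\cos\phi ,
\end{equation}
with $\phi$ the angle between $\bm k_1$ and $\bm k_2$. The second equation uses $\cH(Q_1,Q_2)=-\frac12M_T^2\,\bm k_1\cdot\bm k_2$.

Now let all partons be strongly ordered in rapidity, with the pair between partons $j$ and $j+1$. For $n=2$, setting $j_1\to2p_a$ and $j_2\to2p_b$ in Eq.~(\ref{qq}) fixes the normalization. Each further gluon supplies a squared Lipatov vertex~\cite{BFKL}, so
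\begin{equation}
\overline{|\cM_n|^2}\simeq\frac{\hat s^2}8\,|F|^2\prod_{i=1}^n\frac{16\pi\alpha_sC_i}{\bm p_i^2}.
\end{equation}
Here $\bm p_i$ are the transverse momenta of the partons. The two outermost partons have $C_i=C_F$ or $C_A$ according to the incoming flavor, and the others have $C_i=C_A$. At leading-logarithmic (LL) accuracy in $\hat s$, the virtual corrections Reggeize the exchanged gluons, independently of the colorless vertex~\cite{BFKL,HEJ}. With $\ab=C_A\alpha_s/\pi$,
\begin{equation}\label{rates}
\frac{d\hat\sigma}{dM_{hh}^2}\simeq\frac1{32}\sum_{n\ge2}\sum_{j=1}^{n-1}\int d\Phi_2\,dy_{hh}\,|F|^2
\prod_{i=1}^n\frac{\alpha_sC_i}{\pi^2}\frac{d^2\bm p_i}{\bm p_i^2}\prod_{i=2}^{n-1}dy_i
\prod_{\rm gaps}\Big(\frac{\mu_0^2}{\bm q^2}\Big)^{\ab\,\Delta y}.
\end{equation}
The two-body phase space is $d\Phi_2=\beta\,d\Omega/(32\pi^2)$, and the factor for identical Higgs bosons is included in $1/32$. A gap of length $\Delta y$ carries transverse momentum $\bm q$. The outermost partons are the tagging jets, and the others have $|\bm p_i|>\mu_0$ with $\mu_0\to0$. Inserting a jet definition in Eq.~(\ref{rates}) gives every exclusive jet rate at LL accuracy with exact top mass. This is the region in which gluon fusion is a background to $hh$ production by vector-boson fusion~\cite{Dolan}.

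\paragraph*{The $M_{hh}$ spectrum.}
Let $x=s/\hat s$, $\mu_F^2=s$ and $\xi_i=\bm k_i^2/s$. The $k_T$-factorization theorem~\cite{CCH,CH}, in the form used in Refs.~\cite{Marzani,Caola}, states that at LL accuracy in the $\overline{\rm MS}$ scheme
\begin{equation}\label{kT}
\int_0^1dx\,x^{N-1}\frac{d\hat\sigma_{gg}}{dM_{hh}^2}\simeq R(\gamma)^2\,h(\gamma,\gamma),\qquad
h(\gamma_1,\gamma_2)=\gamma_1\gamma_2\int_0^\infty d\xi_1d\xi_2\,\xi_1^{\gamma_1-1}\xi_2^{\gamma_2-1}\,\Psi(\xi_1,\xi_2).
\end{equation}
Here $\gamma=\ab/N+2\zeta_3(\ab/N)^4+\dots$ is the BFKL anomalous dimension and $R=1+\frac83\zeta_3\gamma^3+\dots$. The function $\Psi$ is the azimuthal average of the off-shell cross section, integrated with $dM_T^2/M_T^2$. The theorem takes this form provided that $h$ is regular at the origin. The flux $1/(2M_T^2)$, the color average $1/8$ and the symmetry factor $1/2$ give
\begin{equation}\label{Psi}
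\Psi(\xi_1,\xi_2)=\frac1{32}\int d\Phi_2\int\frac{d\phi_1}{2\pi}\frac{d\phi_2}{2\pi}\,|F(\bm k_1,\bm k_2)|^2 .
\end{equation}

We now verify the proviso, for $s\ne4m^2$. By Eq.~(\ref{Fb}), $\Psi=\cO(L^4/\Lambda^4)$. Its derivatives in $|\bm k_i|$ are bounded by a power $\Lambda^p$. For $\xi_1\le1$ it follows that
\begin{equation}
|\Psi(\xi_1,\xi_2)-\Psi(0,\xi_2)|\lesssim\min\big(\xi_1^{1/2}\Lambda^p,\;L^4/\Lambda^4\big)\lesssim\xi_1^\delta/\Lambda^2
\end{equation}
for some $\delta>0$, and likewise with $1\leftrightarrow2$. For $\xi_1,\xi_2\le1$ the double difference is $\cO(\min_i\xi_i^{1/2})$. After subtracting the values at $\xi_i=0$ on $\xi_i<1$, all integrals converge absolutely for small $|\gamma_i|$. So $h$ is holomorphic at the origin, and $h(\gamma,\gamma)=\sum_kh_k\gamma^k$ with
\begin{equation}
h_k=\sum_{i+j=k}\int_0^\infty d\xi_1d\xi_2\,{\cal D}_i(\xi_1){\cal D}_j(\xi_2)\,\Psi,\qquad
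{\cal D}_0=\delta(\xi),\quad{\cal D}_j=\frac1{(j-1)!}\Big[\frac{\ln^{j-1}\xi}{\xi}\Big]_+ .
\end{equation}
The plus prescription subtracts on $\xi<1$, and $h_0$ is the Born cross section divided by $s$. Inverting the Mellin transform gives
\begin{equation}\label{tower}
\frac{d\hat\sigma_{gg}}{dM_{hh}^2}\ \underset{x\to0}{\simeq}\ \ab\,h_1+\ab^2h_2\ln\frac1x+\frac{\ab^3}{2}\Big(h_3+\frac{16}3\zeta_3h_0\Big)\ln^2\frac1x+\dots
\end{equation}
The quark channels follow from the same function~\cite{Caola}. The right side of Eq.~(\ref{kT}) is replaced by
\begin{equation}
qg:\ \ \frac{C_F}{C_A}\big[R^2h(\gamma,\gamma)-R\,h(0,\gamma)\big],\qquad
qq':\ \ \frac{C_F^2}{C_A^2}\big[R^2h(\gamma,\gamma)-2R\,h(0,\gamma)+h_0\big].
\end{equation}

The three terms in Eq.~(\ref{tower}) are the high-energy limits at NLO, NNLO and N$^3$LO. The first is contained in the exact NLO result, and the second involves the two-emission amplitudes that are used numerically in Refs.~\cite{FT,Geneva,MiNNLO}. The third and all later terms involve three or more emissions, for which we know no earlier result with exact top mass. They cannot be obtained from the HEFT. There $\Psi$ is constant, the proviso fails, and N$^k$LO contains a spurious $\ln^{2k-1}x$~\cite{Hautmann,Marzani} in place of $\ln^{k-1}x$.

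\paragraph*{The $p_T^{hh}$ spectrum and the trilinear coupling.}
The LL spectrum in $p_T=p_T^{hh}$ is obtained by inserting $\delta(p_T^2-|\bm k_1+\bm k_2|^2)$ in Eq.~(\ref{Psi})~\cite{Caola}. Rescale $\bm k_i$ by $p_T$ and use Eq.~(\ref{Fb}). At fixed $M_{hh}$ and $0<\gamma<\frac12$, the Mellin transform of $d\hat\sigma/dM_{hh}^2dp_T^2$ is then $\cO(p_T^{4\gamma-6}\ln^4p_T)$, compared with $p_T^{4\gamma-2}$ in the HEFT. The softening seen at lowest order in Ref.~\cite{LYZ} therefore persists to all orders in this limit.

The first term of the spectrum is $2\ab\,\Psi(p_T^2/s,0)/p_T^2$, and its tail can be given explicitly. Let $z=z_3$ and $\bar z=1-z$. For $\bm k_2\to0$ at fixed $\phi$, and then $p_T\to\infty$, we find
\begin{equation}\label{tail}
F=\frac{\alpha_sm^2}{4\pi v^2p_T^2}\Big\{\cos\phi\,\Big[\rho\,(L^2-4L)-2L\,(2+\ln z\bar z)\Big]+\cO(1)\Big\},\qquad L\simeq\ln\frac{p_T^2}{m^2}.
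\end{equation}

To derive this, note that now $\Lambda^2=M_T^2=s+p_T^2$. By a gauge transformation we take $\eps_2$ orthogonal to $q_1$ and $q_2$. The vector $\eps_1=k_1/p_T$ is the sum of a unit vector orthogonal to both and of $-2p_Tq_2/\Lambda^2$. In the contribution of the latter, $\eps_2$ must contract with $p_3$ or $p_4$. That gives $\cO(1)$ rather than $\cO(\Lambda)$, so the proof of Eq.~(\ref{bound}) bounds this contribution by $\cO(L^2/\Lambda)$. We may thus take $\eps_i\cdot q_j=0$ and $\eps_1\cdot\eps_2=-\cos\phi$. Using $2q_2\cdot p_3=z\Lambda^2$ and $2q_1\cdot p_3=s-z\Lambda^2$, we have
\begin{equation}
\bar a_i=\cO(1),\qquad\cH,\ \omega_i,\ \chi_-=\cO(\Lambda^2),\qquad\chi_+=\tfrac12\,\eps_1\cdot\eps_2\,z\bar z\Lambda^4+\cO(\Lambda^2).
\end{equation}
By Eq.~(\ref{est}), $B_{\rm A}$ and $B_{\rm A}'$ are $\cO(1)$. Hence $B=\eps_1\cdot\eps_2\,z\bar z\Lambda^4D_{\rm X}+\cO(1)$, where $D_{\rm X}=\int d\alpha/\Delta_{\rm X}^2$.

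At fixed $w=\alpha_2+\alpha_3=1-\alpha_0-\alpha_1$, Eq.~(\ref{DX}) is linear in $\alpha_2$. Integrating over $\alpha_2$ gives, up to relative corrections $\cO(s/\Lambda^2)$,
\begin{equation}
\Lambda^4D_{\rm X}=\int\frac{w\,d\alpha_0\,d\alpha_1}{[\varepsilon+\alpha_0(\alpha_1+w\bar z)]\,[\varepsilon+\alpha_1(\alpha_0+wz)]},\qquad
\varepsilon=\frac{m^2-w(1-w)m_H^2}{\Lambda^2}.
\end{equation}
Logarithms arise only from the edges $\alpha_0\to0$ and $\alpha_1\to0$. Their common corner contributes $(L+\ln z)(L+\ln\bar z)$ to $z\bar z\Lambda^4D_{\rm X}$. With the corner subtracted, the edge $\alpha_1\to0$ contributes
\begin{equation}
L\int_0^1\frac{d\alpha_0}{\alpha_0}\Big[\frac z{z+\bar z\alpha_0}-1\Big]=L\ln z,
\end{equation}
and the other edge contributes $L\ln\bar z$. So $B=\eps_1\cdot\eps_2\,(L^2+2L\ln z\bar z)+\cO(1)$.

In Eq.~(\ref{Tpar}) we have $\bar a_i=0$ and $\tau_2=0$, so $\tau_1$ integrates to zero. Doing the $\alpha_2$ integral first,
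\begin{equation}
T=\eps_1\cdot\eps_2\,\Lambda^2\int\frac{d\alpha_0\,d\alpha_2\,(1-4\alpha_0\alpha_2)}{m^2+\alpha_0(1-\alpha_0)p_T^2-\alpha_0\alpha_2\Lambda^2-i0}
=\eps_1\cdot\eps_2\,\big(\tfrac12L^2-2L\big)+\cO(1).
\end{equation}
Inserting $B$ and $T$ in Eq.~(\ref{V}) gives Eq.~(\ref{tail}).

The double logarithm cancels in the box graphs. Their single logarithm also has no $S$-wave, since $\int_0^1dz\,(2+\ln z\bar z)=0$. At fixed $M_{hh}$ the far tail is therefore proportional to $\kappa^2\ln^4p_T/p_T^6$. The HEFT factor $(\rho-1)^2$, which describes the destructive interference of triangle and box, does not survive there. The approach to this regime is slow, as $L\approx3.5$ at $p_T=1$~TeV, so the full Eq.~(\ref{V}) should be used at the LHC.

\section{Conclusions}\label{concl}

We have extended the exact top-loop description of Higgs pair production from a fixed, small number of emitted partons to any number of soft, collinear or forward ones. One off-shell vertex and the tree-level amplitudes of five operators give a matrix element that is correct at leading power in all these limits, reduces to the HEFT for a heavy top, and has bounded weights at fixed $M_{hh}\ne2m_t$. The same vertex determines the leading high-energy logarithms of the jet rates and of the $M_{hh}$ and $p_T^{hh}$ spectra at every order in $\alpha_s$.

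The limits of these results are as follows. The all-multiplicity statements rest on the cited factorization theorems. For hard partons close to the pair in rapidity, Eq.~(\ref{master}) is only an approximation at finite $m_t$, and exact loop amplitudes should be kept where they are available. The all-order results have LL accuracy in $\hat s$ and do not replace the missing NNLO virtual amplitudes. We have generated no events, so the size of the effects at the LHC remains to be determined.

\end{document}
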